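# Hurwitz-inequivalent factorizations from triangulated polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev constructed exponentially many Hurwitz-inequivalent simple factorizations of one element of the modular group, all with the same transcendental lattice and the same fundamental group. We give a short elementary proof of the full theorem. The factorizations are distinguished by a periodic set of integers whose gaps count the triangles at the vertices of a triangulated polygon. The lattice is computed by cutting corners off a plane polygon.

## 1. The theorem

Let $\Gamma=PSL(2,\mathbb Z)$ and $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$; this is the element $\mathbb{XY}$ of [D1]. For $u,v\in\mathbb Z^2$ write $u\cdot v=\det(u,v)$. A primitive vector $w=(a,b)$ also denotes the point $a/b\in\mathbb Q\cup\{\infty\}$. It defines the *twist*
$$T_w(x)=x+(w\cdot x)\,w.$$
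We have $T_{-w}=T_w$, $T_\infty=A$ and $gT_wg^{-1}=T_{gw}$. So the twists are exactly the conjugates of $A$, both in $SL(2,\mathbb Z)$ and in $\Gamma$.

A *simple factorization* is a sequence $(m_1,\dots,m_n)$ of twists in $\Gamma$. Its *product* is $m_n\cdots m_1$, and its *monodromy group* is $\langle m_1,\dots,m_n\rangle$. *Strong equivalence* is generated by the Hurwitz moves
$$(m_i,m_{i+1})\mapsto(m_i^{-1}m_{i+1}m_i,\ m_i),$$
which preserve the monodromy group. *Weak equivalence* also allows simultaneous conjugation of all entries. The *fundamental group* and the *transcendental lattice* of a factorization are defined in §4 and §5.

Throughout,
$$k\ge0,\qquad n=k+2,\qquad N=5k+4.$$
A convex $n$-gon has $C(k)=\frac1{k+1}\binom{2k}k$ triangulations; a $2$-gon is a single edge. Let $T(k)$ be their number up to rotation. By duality, $T(k)$ is also the number of isotopy classes of trees in $S^2$ with $k$ trivalent vertices and $k+2$ leaves.

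**Theorem** (Degtyarev [D1, §1.2]). *For each $k\ge0$ there are $\tilde T(k)=NC(k)/n$ simple factorizations of length $n$ with the following properties.*

1. *All have product $A^{-N}$.*
2. *Their monodromy groups are pairwise distinct subgroups of index $6(k+1)$. In particular, no two of the factorizations are strongly equivalent.*
3. *They form exactly $T(k)$ weak equivalence classes, distinguished by the conjugacy classes of the monodromy groups.*
4. *All have the same fundamental group, which is $\mathbb Z$ for $k\ge2$.*
5. *All have the same transcendental lattice.*

### Previous work

The only complete proof I know is Degtyarev's, and it is spread over two papers. In [D1], parts 1–3 are derived from a correspondence between subgroups of $\Gamma$ and ribbon graphs, a calculus of paths identifying fundamental groups with stabilizers, and a study of the automorphisms of "pseudo-trees". Parts 4 and 5 are quoted from [D2]. That paper develops a homological algorithm for the transcendental lattice of an extremal elliptic surface and then applies it to pseudo-trees. The monograph [D3] also takes the ribbon graph approach.

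Factorizations of length two were studied by Degtyarev and Salepci [DS], and Auroux [Au] gave small inequivalent examples. Orevkov [O1, O2] gave an algorithm for the Hurwitz orbits of quasipositive factorizations of any given 3-braid.

### What is new

The statement and, up to equivalence, the examples are Degtyarev's. The proof is new, and rests on two observations.

* The monodromy group $H$ is captured by the set $S(H)=\{s\in\mathbb Z: T_s\in H\}$. One computation of this set gives the product, both inequivalence statements, both counts and the fundamental group.
* The quadratic form of the lattice is twice the signed area of a closed plane polygon. This makes it, up to sign, a sum of squares with one square for each triangle.

The proof (§§2–5) uses no ribbon graphs, automorphism counts, homology or elliptic surfaces, and no result of [D1, D2, D3]. It needs only textbook facts about the Farey tessellation and the braid group $B_3$.

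Several ingredients are classical. The labelling of a triangulation and the sequence $(c_i)$ below go back to Conway and Coxeter [CC]; see also [MO]. Lemma 1(a) is an instance of the side-pairing method of Poincaré, in the form used by Kulkarni [Ku], and we prove it directly. For the area form on polygons with prescribed side directions, see [BG].

## 2. The construction

The Farey tessellation tiles the upper half-plane by ideal triangles. Its vertex set is $\mathbb Q\cup\{\infty\}$, and $u,v$ are joined when $u\cdot v=\pm1$. The two triangles on this edge have third vertices $u\pm v$. The triangles at $\infty$ are $(\infty,s,s+1)$, $s\in\mathbb Z$. The group $\Gamma$ preserves orientation and acts simply transitively on *corners*, that is, on pairs consisting of a triangle and one of its vertices.

Let $P$ be a triangulation of the polygon with vertices $0,\dots,n-1$. Let $c_i$ be the number of its triangles at vertex $i$, with indices modulo $n$. Then $\sum c_i=3k$. If $c_i=1$, the triangle $(i-1,i,i+1)$ belongs to $P$ and is called an *ear*. Ears exist when $k\ge1$. Removing one and using induction shows that **the sequence $(c_i)$ determines $P$**.

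Put $v_0=(1,0)$ and $v_{n-1}=(0,1)$. Working away from the side $(0,n-1)$, define
$$v_j=v_i+v_l\qquad\text{for each triangle } i<j<l \text{ of } P. \tag{1}$$
Put $v_n=-v_0$. By induction, $v_i\cdot v_j=1$ for every edge $i<j$ of $P$, and also $v_{n-1}\cdot v_n=1$. Our factorization is
$$m(P)=(m_1,\dots,m_n),\qquad m_i=T_{w_i},\qquad w_i=v_{i-1}+v_i.$$
Let $H$ be its monodromy group. Since $w_i\cdot v_{i-1}=-1$,
$$m_iw_i=w_i,\qquad m_iv_{i-1}=-v_i. \tag{2}$$
In particular, all the points $v_i$ lie in the orbit $H\infty$.

Let $Q$ be the ideal $2n$-gon with vertices
$$\infty=v_0>w_1>v_1>\dots>v_{n-1}>w_n.$$
It consists of $2k+2$ Farey triangles: the $k$ triangles of $P$ and the $n$ triangles $v_{i-1}w_iv_i$. Exactly $c_i+2$ of them meet at $v_i$, and no diagonal ends at any $w_i$.

**Lemma 1.**

(a) *$H$ is free on $m_1,\dots,m_n$. Every Farey triangle is $h\Delta$ for a unique $h\in H$ and a unique triangle $\Delta$ of $Q$. Hence $[\Gamma:H]=6(k+1)$.*

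(b) *For $x\in\mathbb Q\cup\{\infty\}$, we have $T_x\notin H$ if and only if $x\in H\infty$.*

*Proof.* (a) Let $D(m_i^{-1})$ and $D(m_i)$ be the sets of Farey triangles lying beyond the sides $v_{i-1}w_i$ and $v_iw_i$ of $Q$, respectively. These $2n$ sets are disjoint. By (2), $m_i$ maps the first side to the second, reversing the direction around $\partial Q$. As $m_i$ preserves orientation, each letter $g=m_i^{\pm1}$ maps the complement of $D(g^{-1})$ onto $D(g)$.

By induction on length, a reduced word with leftmost letter $g$ maps all triangles of $Q$ into $D(g)$. This gives freeness and uniqueness. The polygons $m_i^{\pm1}Q$ contain all triangles adjacent to $Q$. So $HQ$ is closed under adjacency, and therefore contains every triangle. The index is the number of corners in $Q$, which is $3(2k+2)$.

(b) Whether $T_x\in H$ depends only on the orbit $Hx$. By (a), this orbit contains a vertex of $Q$, hence either $\infty$ or some $w_i$. We have $T_{w_i}\in H$. On the other hand, $Q$ has at least two consecutive triangles at $\infty$, and $T_\infty$ maps one to the next. So $T_\infty\notin H$ by (a). ∎

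**Lemma 2.** *We have $m_n\cdots m_1=A^{-N}$ in $\Gamma$. There are integers $s_1,\dots,s_{n+1}$ with $s_{i+1}-s_i=c_i+2$ such that*
$$S(H)=\{s_1,\dots,s_n\}+N\mathbb Z,\qquad H=\langle T_{s_1},\dots,T_{s_n}\rangle.$$

*Proof.* Put $g_0=1$ and $g_i=m_i\cdots m_1$, so that $g_i\infty=v_i$ by (2). Put $w_{n+1}=w_1$ and $s_i=g_{i-1}^{-1}w_i$. For $i\le n$ we also have $s_i=g_i^{-1}w_i$, and
$$T_{s_i}=g_{i-1}^{-1}m_ig_{i-1}. \tag{3}$$
By induction on $i$, the twists $T_{s_1},\dots,T_{s_i}$ generate $\langle m_1,\dots,m_i\rangle$.

For $1\le i\le n$, the element $g_i^{-1}$ sends the consecutive vertices $w_i,v_i,w_{i+1}$ of $Q$ to $s_i,\infty,s_{i+1}$, and it preserves cyclic order. So $s_i<s_{i+1}$ are integers, and the $c_i+2$ triangles of $Q$ at $v_i$ go to the triangles $(\infty,s,s+1)$ with $s_i\le s<s_{i+1}$. Thus $s_{i+1}-s_i=c_i+2$.

An integer strictly between $s_i$ and $s_{i+1}$ is the end of a diagonal of $g_i^{-1}Q$. It is therefore some $g_i^{-1}v_l\in H\infty$, and it is not in $S(H)$ by Lemma 1(b).

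Finally, $g_n^{-1}$ fixes $\infty$ and sends $s_1=w_1$ to $s_{n+1}$. Hence it is the translation by $\sum(c_i+2)=3k+2n=N$. In particular $A^N\in H$, so $S(H)$ is $N$-periodic. ∎

## 3. Proof of parts 1–3

Consider all the factorizations $A^r\,m(P)\,A^{-r}$, with $P$ a triangulation and $r\in\mathbb Z$. They have product $A^{-N}$. Their monodromy groups have index $6(k+1)$ and satisfy Lemma 1(b). Conjugation by $A^r$ translates $S(H)$ by $r$. For two of these groups,
$$H=H'\iff S(H)=S(H'),$$
$$H,\ H'\text{ are conjugate}\iff S(H'),\ S(H)\text{ are translates}.$$

Both implications from right to left hold because $H$ is generated by the $T_s$ with $s\in S(H)$. Conversely, suppose $H'=gHg^{-1}$. Then $T_{g\infty}\notin H'$, so $g\infty\in H'\infty$ by Lemma 1(b). Multiplying $g$ on the left by an element of $H'$, we may assume that $g$ fixes $\infty$. Then $g$ is a translation, and it takes $S(H)$ to $S(H')$.

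Let $\mathcal S$ be the collection of all the sets $S(H)$ that occur. We count the pairs $(S,s)$ with $S\in\mathcal S$, $s\in S$ and $0\le s<N$. Each $S$ gives $n$ pairs. On the other hand, a pair is determined by $s$ and the $n$ gaps of $S$ that follow $s$. These gaps are $(c_1+2,\dots,c_n+2)$ for a unique triangulation, and every $s$ occurs with every triangulation. Hence
$$n\,|\mathcal S|=N\,C(k).$$
Reading off the gaps also shows that translation classes in $\mathcal S$ correspond bijectively to rotation classes of triangulations.

Now choose one $P$ in each rotation class. For each distinct translate of its set $S$, choose one factorization $A^rm(P)A^{-r}$ that gives this translate. We obtain $|\mathcal S|=\tilde T(k)$ factorizations with distinct monodromy groups. Those with the same $P$ are conjugate, hence weakly equivalent. Those with different $P$ have non-conjugate monodromy groups, hence are not weakly equivalent. ∎

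*Example.* For $k=4$ the gaps repeat one of the patterns $(3,4,4,4,3,6)$, $(3,4,5)$, $(3,5,4)$, $(3,5)$. So there are $4$ weak classes and $24+12+12+8=56$ strong classes.

## 4. Proof of part 4

The braid group $B_3$ acts on the free group $F=\langle\alpha_1,\alpha_2,\alpha_3\rangle$. The generator $\sigma_i$ sends $\alpha_i\mapsto\alpha_i\alpha_{i+1}\alpha_i^{-1}$ and $\alpha_{i+1}\mapsto\alpha_i$, and fixes the remaining generator.

The epimorphism $B_3\to\Gamma$ given by $\sigma_1\mapsto T_\infty$, $\sigma_2\mapsto T_1$ has kernel $\langle(\sigma_1\sigma_2)^3\rangle$. So each twist $T_x$ has a unique lift $\tau_x$ of exponent sum one, and lifting commutes with conjugation. In particular, $\tau_{d+1}=\sigma_1^d\sigma_2\sigma_1^{-d}$ for $d\in\mathbb Z$.

Let $L\subset B_3$ be generated by the lifts of the entries of a factorization. The *fundamental group* of the factorization is the largest quotient $p:F\to\pi$ such that $p\circ\beta=p$ for all $\beta\in L$. It suffices to impose this on generators of $L$. Conjugating the factorization does not change $\pi$ up to isomorphism.

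We may therefore assume $1\in S=S(H)$. The lift of (3) shows that the $\tau_{s_i}$ generate $L$. Each $s\in S$ is $H$-equivalent to some $s_i$, so $L=\langle\tau_s:s\in S\rangle$.

The condition $p\circ\tau_{d+1}=p$ says that $p(\sigma_1^d\alpha_2)=p(\alpha_3)$. For $d=0$ it reads $p(\alpha_2)=p(\alpha_3)$. Given this, the condition for general $d$ is equivalent to $p\circ\sigma_1^d=p$, because $\sigma_1$ fixes $\alpha_1\alpha_2$ and $\alpha_3$. The integers $d$ with this last property form a subgroup of $\mathbb Z$. Hence
$$\pi=\langle\alpha_1,\alpha_2\mid\sigma_1^{\delta}\alpha_2=\alpha_2\rangle,\qquad \delta=\gcd(S-1)=\gcd(c_1+2,\dots,c_n+2).$$

For $k=0$ and $k=1$ there is only one triangulation, so there is nothing to compare. For $k\ge2$, some $c_i$ equals $1$ and some $c_j$ equals $2$ or $3$. This is clear for $k=2$. For $k\ge3$, remove all ears of $P$ at once, and take a vertex that lies in only one triangle of the remaining polygon. That triangle was not an ear of $P$, so the vertex lies in one or two of the removed ears.

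Thus $\delta$ divides $3$ and one of $4,5$. So $\delta=1$, the relation is $\alpha_1=\alpha_2$, and $\pi\cong\mathbb Z$. ∎

## 5. Proof of part 5

Regard the $m_i$ as twists in $SL(2,\mathbb Z)$. Following [D1, §7.1], let $K$ be the group of all $(x_1,\dots,x_n)\in(\mathbb Z^2)^n$ with $\sum(m_i-1)x_i=0$, and put
$$q=-\sum_i x_i\cdot m_ix_i+\sum_{i<j}(m_i-1)x_i\cdot(m_j-1)x_j.$$
The *transcendental lattice* $\mathcal T$ is the quotient of $K$ by the radical of $q|_K$. Conjugating the factorization does not change it, so it suffices to treat $m(P)$.

**Proposition.** *The lattice $(\mathcal T,-q)$ is isomorphic to the following sublattice of $(\mathbb Z^k,\sum t_j^2)$:*
$$\begin{array}{ll}
\{t:\ t_1+\dots+t_k\text{ is even}\}&\text{if $k$ is even},\\[2pt]
\{t:\ 3(t_1+\dots+t_b)+t_{b+1}+\dots+t_k=0\}&\text{if } k=2b-1.
\end{array}$$

These are the lattices listed in [D1, §7.2], up to an overall sign convention that does not affect the theorem.

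*Proof.* **Step 1: $q$ is an area.** For plane vectors $u_1,\dots,u_r$ put
$$\Omega(u_1,\dots,u_r)=\sum_{i<j}u_i\cdot u_j.$$
When $\sum u_i=0$, this is twice the signed area of the closed polygon with these sides. Two rules follow at once from the formula.

* Splitting a term $u+u'$ into consecutive terms $u,u'$ adds $u\cdot u'$ to $\Omega$. In particular, consecutive parallel terms can be merged.
* If $\sum u_i=0$, moving the last term to the front does not change $\Omega$.

Put $z_i=w_i\cdot x_i$. As $w_i$ is primitive, the map $x\mapsto z$ from $(\mathbb Z^2)^n$ to $\mathbb Z^n$ is onto. We have $(m_i-1)x_i=z_iw_i$ and $-x_i\cdot m_ix_i=z_i^2$. Since $w_i=v_{i-1}+v_i$, $v_{i-1}\cdot v_i=1$ and $v_n=-v_0$, the two rules give, on $K$,
$$\begin{aligned}
q&=\textstyle\sum z_i^2+\Omega(z_1w_1,\dots,z_nw_n)\\
&=\Omega(z_1v_0,\,z_1v_1,\,z_2v_1,\,z_2v_2,\,\dots,\,z_nv_{n-1},\,z_nv_n)\\
&=\Omega(y_0v_0,\dots,y_{n-1}v_{n-1})=:\omega(y),
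\end{aligned}$$
where
$$y_0=z_1-z_n,\qquad y_i=z_i+z_{i+1}\quad(1\le i\le n-1). \tag{4}$$
The equation $\sum z_iw_i=0$ defining $K$ says that $y$ belongs to
$$R=\{y\in\mathbb Z^n:\ \textstyle\sum y_iv_i=0\}.$$

Given $y$ and $z_n$, the last $n-1$ equations of (4) determine the other $z_i$. The first equation then becomes
$$\lambda(y):=\sum_i(-1)^iy_i=-\bigl(1+(-1)^n\bigr)z_n.$$
So the image of $K$ in $R$ is given by $\lambda\equiv0\pmod 2$ if $k$ is even, and by $\lambda=0$ if $k$ is odd.

**Step 2: one square for each triangle.** Let $e_0,\dots,e_{n-1}$ be the standard basis of $\mathbb Z^n$. By (1), each triangle $\Delta=(i<j<l)$ of $P$ gives an element $\rho_\Delta=e_i-e_j+e_l$ of $R$. We claim that these elements form a basis of $R$, and that
$$\omega\Bigl(\sum t_\Delta\rho_\Delta\Bigr)=-\sum t_\Delta^2. \tag{5}$$

For $k=0$ we have $R=0$. Otherwise let $\Delta=(j-1,j,j+1)$ be the last triangle used in (1); no other triangle contains $j$. For $y\in R$, the vector $y'=y+y_j\rho_\Delta$ has $j$-th coordinate zero. So it lies in the group $R$ of the triangulation with $\Delta$ removed. Passing from $y$ to $y'$ splits the term $y_jv_j$ into $y_jv_{j-1},\,y_jv_{j+1}$ and merges parallel terms. Hence $\omega(y')=\omega(y)+y_j^2$, and the claim follows by induction.

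The form (5) is definite, so the radical of $q|_K$ is the kernel of $K\to R$. Thus $\mathcal T$ is the image found in Step 1.

**Step 3: the functional $\lambda$.** Each number $\lambda(\rho_\Delta)=(-1)^i-(-1)^j+(-1)^l$ is $\pm1$ or $\pm3$. All are odd, which settles the case of even $k$.

Let $k$ be odd. We have
$$\lambda(\rho_\Delta)^2=3+2\bigl[(-1)^{i+l}-(-1)^{i+j}-(-1)^{j+l}\bigr].$$
Sum the brackets over all triangles. Each diagonal of $P$ occurs twice, with opposite signs. Each side $(i,i+1)$ contributes $1$, and so does the side $(0,n-1)$, since $n$ is odd. Therefore
$$\sum_\Delta\lambda(\rho_\Delta)^2=3k+2n=5k+4.$$
If exactly $b$ of the values are $\pm3$, this says $k+8b=5k+4$, that is, $k=2b-1$. Reordering the $\rho_\Delta$ and changing their signs gives the stated lattice. ∎

This completes the proof of the theorem.

## 6. Complement: elliptic surfaces

For completeness we derive the two theorems on elliptic surfaces stated in [D1, §1.3]. Nothing above depends on this section. All surfaces here have a section, are relatively minimal and have non-constant $j$-invariant.

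**Corollary.** *For each $k\ge0$ there are $T(k)$ extremal elliptic surfaces with singular fibers $n\,\mathrm I_1+\mathrm I_N$ ($k$ odd) or $n\,\mathrm I_1+\mathrm I_N^*$ ($k$ even), no two of which are related by a fiberwise homeomorphism preserving the orientations of base and fiber.*

*Proof.* To each torsion-free subgroup $G\subset SL(2,\mathbb Z)$ of finite index, Shioda [Sh] attaches an extremal elliptic surface with monodromy group $G$. It has one singular fiber for each cusp. The fiber has type $\mathrm I_d$ or $\mathrm I_d^*$ according as the stabilizer of the cusp is generated by a conjugate of $A^d$ or of $-A^d$.

Take $G=\langle T_{w_1},\dots,T_{w_n}\rangle\subset SL(2,\mathbb Z)$. By Lemma 1(a), it maps isomorphically onto the free group $H$, and the width of a cusp is the number of corners of $Q$ at that cusp. The cusp $\infty$ contains all the $v_i$ and no $w_i$, so it has width $N$. Each $w_i$ has width one, so these are $n$ distinct cusps of type $\mathrm I_1$.

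By (2), $m_n\cdots m_1=(-1)^{n+1}A^{-N}$ in $SL(2,\mathbb Z)$, which gives the type at $\infty$. A homeomorphism as in the statement preserves the conjugacy class of $H$, and §3 provides $T(k)$ such classes. ∎

The other theorem says that two extremal surfaces with only $\mathrm I_d$ and $\mathrm I_d^*$ fibers are isomorphic if they are related by such a homeomorphism. This follows from a standard uniformization argument, which I do not claim as new.

Let $B^\circ$ be the set of regular values of such a surface, and let $G\subset SL(2,\mathbb Z)$ be its monodromy group. By Nori's criterion [No], there are no $\mathrm I_0^*$ fibers, and $j/1728:B^\circ\to\mathbb C$ is a finite map with ramification index $3$ over $0$, index $2$ over $1$, and index $1$ elsewhere. The modular function on the upper half-plane $\mathbb H$ has the same branching. So the period map from the universal cover of $B^\circ$ to $\mathbb H$ is a covering, hence an isomorphism.

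It follows that $B^\circ=G\backslash\mathbb H$, that $j$ is induced by the modular function, and that the monodromy representation is the identification $\pi_1(B^\circ)=G$. By Kodaira [Ko], $j$ and the monodromy representation determine the surface. Hence so does the conjugacy class of $G$, which the homeomorphism preserves.
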